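\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem*{claim*}{Claim}

\title[Mean-convex functions and foliations]{Mean-convex functions and foliations of hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guaraco, Lima and Vargas Pallete proved that quasi-Fuchsian and fibered hyperbolic $3$-manifolds are smoothly foliated by surfaces on each of which the mean curvature vanishes everywhere or nowhere. We give a proof that uses no geometric flow. We build a Morse function with mean-convex level sets by taking sums and maxima, and then cancel its critical points with an explicit formula.
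\end{abstract}

\maketitle

\section{Main results}

Let $S$ be a closed orientable surface of genus at least $2$. Given a hyperbolic $3$-manifold which is an $S$-bundle over the line or the circle, one may ask whether the fibers can be positioned so that the mean curvature of each of them has a single sign. Guaraco, Lima and Vargas Pallete showed that they can \cite[Theorem 1.5]{GLV}. Their proof moves surfaces by mean curvature flow. It rests on the regularity theory of the level set flow \cite{WhiteSize}, on the flow with surgery \cite{HKl,HK}, and on the marble tree isotopies of \cite{BHH,HK}, which undo the surgeries. We prove the same theorem without these tools. The results of \cite{GLV} on the flow itself and on the continuity of outermost surfaces are neither used nor reproved here.

Call a smooth function $f$ on a Riemannian $3$-manifold \textit{mean-convex} if
$$\tr_P\nabla^2f>0\quad\text{for every tangent $2$-plane } P\subset\ker df.$$
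At a regular point this says that the level set has positive mean curvature $H=\dv\nu$, where $\nu=\nabla f/|\nabla f|$. At a critical point it is a condition on all $2$-planes. The following statement takes the place of surgery.

\begin{theorem}\label{thmProduct}
Let $W\simeq S\times[0,1]$ carry any Riemannian metric. Let $f:W\to[a,b]$ be mean-convex, and suppose that $a$ and $b$ are regular values whose level sets are the two components of $\partial W$. Then $f$ agrees near $\partial W$ with a mean-convex function on $W$ that has no critical points.
\end{theorem}

From now on $N\simeq S\times\R$ is a complete hyperbolic manifold, with metric $g$. A \textit{fiber} is a smooth embedded surface isotopic to $S\times\{0\}$. Its mean curvature is computed with the upward normal. Two disjoint fibers $\Gamma$ and $\Sigma$, with $\Gamma$ below $\Sigma$, bound a copy of $S\times[0,1]$ (see \cite{Wald}), which we call the \textit{slab} $[\Gamma,\Sigma]$. A smooth foliation by fibers is \textit{good} if on each leaf $H$ vanishes everywhere or nowhere. A \textit{collar} of a fiber $\Sigma$ is a good foliation of a neighborhood of $\Sigma$ by the level sets of a submersion, with $\Sigma$ as a leaf.

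\begin{theorem}\label{thmIsotopy}
Let $W=[\Gamma,\Sigma]$ be a slab. Suppose that $H>0$ on $\Sigma$, that $\Gamma$ is minimal, and that $W$ contains no other minimal fiber. Given collars of $\Gamma$ and $\Sigma$, there is a smooth foliation of $W$ by fibers which agrees with them near $\partial W$ and has $H>0$ on $W\setminus\Gamma$.
\end{theorem}

Together with min-max theory, this gives the foliation theorem of \cite{GLV}:

\begin{theorem}\label{thmFoliation}
Suppose that the hyperbolic $3$-manifold $M$ is either
\begin{enumerate}
\item quasi-Fuchsian and diffeomorphic to $S\times\R$, or
\item a bundle over $\mathrm{S}^1$ with fiber $S$.
\end{enumerate}
Then there is a smooth foliation of $M$ in which every leaf is isotopic to the fiber, and is either minimal or of nowhere vanishing mean curvature.
\end{theorem}

Besides textbook material, we quote three existence theorems: for least area surfaces (Theorem \ref{MSY}), for $\mu$-bubbles (Theorem \ref{bubble}) and for min-max surfaces (Theorem \ref{minmax}). The first and the third are also used in \cite{GLV}. We also quote two classical characterizations of the plane in $\R^3$. In addition to the flow, the proof dispenses with bumpy metrics, Morse index bounds, Anderson's finiteness theorem, and the constant mean curvature foliation of the ends.

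\section{Examples, ideas and organization}

Consider a mean-convex fiber from which a ball hangs by a thin neck. If the surface is moved inward in the obvious way, the neck pinches at a point $q$ and the ball then shrinks to a point $p$. The moving surfaces are the level sets of a mean-convex function $f$ with a saddle at $q$ and a local minimum at $p$. To remove both, we lower $f$ along a gradient arc $\gamma$ through $q$ and $p$. If $s$ is arclength on $\gamma$ and $r$ is the distance to $\gamma$, the new function is essentially
$$f+\max\{k(s),\ \eta r+\eta^3\log r\},$$
where $k\le 0$ is chosen so that $f+k$ increases along $\gamma$, and $\eta>0$ is small. The logarithm digs an arbitrarily deep trench, with catenoidal walls. The cone $\eta r$ absorbs the error terms. This computation, which proves Theorem \ref{thmProduct}, is in Section \ref{secFunctions}.

Cancelling two critical points by lowering a function along an arc is the method of Laudenbach's proof of Morse's cancellation theorem \cite{Lau}. Cancellation under a convexity constraint is known for $J$-convex functions \cite[Chapter 10]{CE}. The fact that thin tubes can be attached to mean-convex domains goes back to Lawson and Michelsohn \cite{LM}, and it also underlies \cite{BHH,HK}. Our contribution is the formula above and its use in place of the flow with surgery.

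To prove Theorem \ref{thmIsotopy} it is then enough to find any mean-convex function, with no control on its critical points. The principle that such functions exist when minimal hypersurfaces do not is due to Gromov \cite{GromovPS}, as is the use of $\mu$-bubbles to establish it. We give a complete proof of the case we need in Section \ref{secIsotopy}, after collecting facts about minimal fibers in Section \ref{secFibers}. The obstruction is a closed set $Z$, a variant of the core of Harvey and Lawson \cite{HL}. It satisfies a maximum principle of the kind studied by White \cite{WhiteBlow}. This forces certain $\mu$-bubbles enclosing $Z$ to be almost minimal, and their limit is a minimal surface.

Section \ref{secFoliation} follows the plan of \cite{GLV}: cut the manifold along minimal fibers, and use min-max to cut again any piece in which the mean curvature vector points towards both boundary components. We replace the finiteness argument of \cite{GLV} by the choice of a smallest counterexample, in the manner of Song's construction of cores \cite{Song}.

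\section{Mean-convex functions}\label{secFunctions}

In this section the metric is arbitrary. A function is \textit{$2$-convex} if $\tr_P\nabla^2f>0$ for all tangent $2$-planes $P$.

\subsection{Properties}\label{properties}
Mean-convexity is preserved by composition with a function of positive derivative. If $f$ is mean-convex on a compact set, then compactness of the bundle of $2$-planes shows that
$$\tr_P\nabla^2e^{\Lambda f}=\Lambda e^{\Lambda f}\big(\tr_P\nabla^2f+\Lambda\,\big|df|_P\big|^2\big)>0$$
for all $P$ once $\Lambda$ is large. So $e^{\Lambda f}$ is $2$-convex there. In particular, mean-convexity on a compact set is a $C^2$-open condition.

For $\tau>0$, let $|\cdot|_\tau$ be a smooth convex function equal to $|\cdot|$ outside $(-\tau,\tau)$. The regularized maximum $w=m_\tau(u,v)=\frac12(u+v+|u-v|_\tau)$ lies between $\max(u,v)$ and $\max(u,v)+\tau$, and equals $\max(u,v)$ where $|u-v|\ge\tau$. It satisfies
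\begin{equation}\label{eqmax}
dw=\alpha\,du+\beta\,dv,\qquad \nabla^2w\ge\alpha\nabla^2u+\beta\nabla^2v,
\end{equation}
for functions $\alpha,\beta\ge0$ with $\alpha+\beta=1$. Moreover, $w=u$ wherever $\beta=0$.

\begin{lemma}\label{max}
Suppose that $E=\{u=v\}$ is compact, and that $u$ and $v$ are smooth and mean-convex near $E$. Then $\max(u,v)$ can be made smooth and mean-convex in an arbitrarily small neighborhood $O$ of $E$, by a uniformly small change supported in $O$. If at each point of $E$ there is a vector on which $du$ and $dv$ are both positive, the result has no critical points in $O$.
\end{lemma}

\begin{proof}
Take $O$ compact and $\Lambda$ so large that $e^{\Lambda u}$ and $e^{\Lambda v}$ are $2$-convex on $O$. For small $\tau$, the function $\Lambda^{-1}\log m_\tau(e^{\Lambda u},e^{\Lambda v})$ equals $\max(u,v)$ near $\partial O$. Both assertions follow from \eqref{eqmax}, because the condition on $du$ and $dv$ is open.
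\end{proof}

We denote the resulting function by $u\vee v$. The next proposition is the main step of the paper.

\begin{proposition}\label{cancel}
Let $f$ be $2$-convex near a smooth embedded unit speed arc $\gamma$, defined on $[0,\ell]$, and let $h=f\circ\gamma$. Assume that:
\begin{enumerate}
\item $\nabla f$ is tangent to $\gamma$ at every point of $\gamma$,
\item at each critical point of $f$ on $\gamma$, the Hessian of $f$ is positive definite on the plane normal to $\gamma$, and
\item $h'(0)>0$, $h'(\ell)>0$, and $h(s)>h(0)$ for all $s>0$.
\end{enumerate}
Then on every sufficiently thin tube $T$ around $\gamma$ there is a mean-convex function without critical points which equals $f$ near $\partial T$.
\end{proposition}

\begin{proof}
Take Fermi coordinates $(s,y)\in[0,\ell]\times\R^2$ along $\gamma$. Set $r=|y|$ and $T=\{r\le r_0\}$. The required function will be $u\vee v$, where $v$ is used close to $\gamma$ and $u$ away from it.

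\smallskip
\noindent\underline{Step 1:} \textit{The inner function.}
By (3) there is a smooth $k\le0$, compactly supported in $(0,\ell)$, with $h'+k'>0$. Indeed, let $h+k$ follow $h$ for a short time, then increase so slowly that it stays below $h$, and rejoin $h$ in the final interval where $h'>0$. For small $r_0$ we have:
\begin{enumerate}
\item[(a)] $f+k(s)$ is mean-convex on $T$, and $\partial_s(f+k)>0$ on $T$;
\item[(b)] at each point of $T\setminus\gamma$, either $\partial_sf\neq0$ or $\partial_rf>0$.
\end{enumerate}
It suffices to check (a) along $\gamma$. There $d(f+k)=(h'+k')\,ds$ by (1), so its kernel is the normal plane. The Hessian of $k(s)$ vanishes on this plane, since $s$ is constant on normal geodesics. For (b), we have $\partial_sf\ne0$ near the points of $\gamma$ where $h'\neq0$. Near the other points of $\gamma$, the matrix $\partial_y^2f$ is positive definite by (2), and $\partial_yf(s,0)=0$ by (1). So $\partial_rf>0$ there.

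Where $k=0$ we also have $k'=0$. By (a), then, $k<0$ on the compact set $\{\partial_sf\le0\}\subset T$. Choose $\sigma>0$ with $\operatorname{supp}k\subset(\sigma,\ell-\sigma)$, and put
$$T'=\{\sigma\le s\le\ell-\sigma,\ r\le r_0/2\}.$$
Let $\zeta:T\to[-1,1]$ be smooth, equal to $1$ near $T'$ and to $-1$ near $\partial T$. Define
$$v=f+k(s)+\delta\zeta.$$
We fix $\delta>0$ so small that $v$ is mean-convex, $\partial_sv>0$, and
\begin{equation}\label{eqdeep}
v\le f-\delta\quad\text{wherever }\partial_sf\le0.
\end{equation}

\smallskip
\noindent\underline{Step 2:} \textit{The outer function.}
Let $0\le\chi(r)\le1$ be a cutoff, equal to $1$ for $r\le r_0/4$ and to $0$ for $r\ge r_0/3$. For $0<\eta<\delta/r_0$ define
$$u=f+\chi(r)\,(\eta r+\eta^3\log r)\ \text{ on }T',\qquad u=f\ \text{ on }T\setminus T'.$$
This function is smooth except on $\gamma\cap T'$, where it is $-\infty$, and on the two end discs of $T'$. Near those discs $u\le f+\eta r_0<f+\delta=v$. Hence $u<v$ on a neighborhood of the singular set of $u$. Near $\partial T$ we have $u=f>v$.

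\begin{claim*}
For small $\eta$, the function $u$ is mean-convex and has no critical points outside its singular set.
\end{claim*}

Outside $T'$ we have $u=f$ and $\partial_sf>0$. On $T'\cap\{r\ge r_0/4\}$ we have $u\to f$ in $C^2$ as $\eta\to0$, and $df\neq0$ by (b). It remains to consider the points of $T'$ with $0<r<r_0/4$. There $\partial_su=\partial_sf$ and $\partial_ru>\partial_rf$, so $du\neq0$ by (b).

Let $e$ be the unit vector in the angular direction of the $y$-plane. It is orthogonal to $\partial_r=\nabla r$. From $\nabla^2(r^2/2)=dy_1^2+dy_2^2+O(r)$ we obtain
$$\nabla^2r=\frac{e^\flat\otimes e^\flat}{r}+O(1),\qquad
\nabla^2\log r=\frac{e^\flat\otimes e^\flat-dr\otimes dr}{r^2}+O\Big(\frac1r\Big).$$
Let $\nu=\nabla u/|\nabla u|$, $P=\nu^\perp$, $\nu_r=\langle\nu,\partial_r\rangle$ and $\nu_e=\langle\nu,e\rangle$. Since $f$ is $2$-convex, there are constants $c,C>0$, independent of $\eta$, such that
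\begin{equation}\label{eqtrace}
\tr_P\nabla^2u\ \ge\ c-C\eta+\frac{\eta}{r}(1-\nu_e^2)+\frac{\eta^3}{r^2}(\nu_r^2-\nu_e^2)-\frac{C\eta^3}{r}.
\end{equation}
By (1) we may also assume that $|df(\partial_r)|+|df(e)|\le Cr$.

If $r\ge\eta/C$, the right side of \eqref{eqtrace} is at least $c-C\eta-C^2\eta-C^2\eta^2$. If $r\le\eta/C$, then
$$du(\partial_r)\ge\eta-|df(\partial_r)|\ge|df(e)|=|du(e)|.$$
In this case $\nu_e^2\le\nu_r^2$, and therefore $\nu_e^2\le\frac12$. So the right side of \eqref{eqtrace} is at least $c-C\eta+(\eta/2-C\eta^3)/r$. Both lower bounds are positive for small $\eta$, and the claim is proved.

\smallskip
\noindent\underline{Step 3:} \textit{The maximum.}
The set $E=\{u=v\}$ is compact, and it avoids $\partial T$ and the singular set of $u$. By Lemma \ref{max}, it remains to find at each point of $E$ a vector on which $du$ and $dv$ are both positive. Where $\partial_sf>0$, take $\partial_s$.

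For the other points, fix $\kappa>0$, independent of $\eta$, such that $dv(\partial_s+\kappa\partial_r)>0$ on $T\setminus\gamma$. At a point of $E$ with $\partial_sf\le0$, inequality \eqref{eqdeep} gives $u\le f-\delta$. So the point lies in $T'$ and $r\le \exp(-\delta/\eta^3)$. For small $\eta$ it follows that
$$du(\partial_s+\kappa\partial_r)\ \ge\ df(\partial_s+\kappa\partial_r)+\kappa\,\eta^3\exp(\delta/\eta^3)\ >\ 0.$$
Thus $u\vee v$ has all the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thmProduct}}

\begin{proof}
After a $C^2$-small perturbation away from $\partial W$, we may assume that $f$ is a Morse function with distinct critical values. At a critical point any two eigenvalues of the Hessian have positive sum, so the index is $0$ or $1$.

Let $p$ be an interior local minimum and $\varrho=\dist(p,\cdot)$. On a small ball around $p$, replace $f$ by $f\vee\big(f(p)+\e(1+\varrho^2)\big)$, with $\e>0$ small. Both functions have positive radial derivative away from $p$, so $p$ is still the only critical point in the ball. We may therefore assume that near each local minimum the gradient lines of $f$ are radial geodesics.

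We now induct on the number of critical points. If there are any, then one has index $1$, because $W$ is connected. Let $q$ be the lowest critical point of index $1$. Just below the level $f(q)$, the sublevel set is the disjoint union of a product neighborhood of $\partial_-W=f^{-1}(a)$ and of one ball for each local minimum below $f(q)$.

The handle at $q$ joins two different components of this set. Otherwise the sublevel set $W'$ just above $f(q)$ would have $H_1(W',\partial_-W)=\Z$. But $H_2(W,W')=0$, since all indices are at most $1$, so this group injects into $H_1(W,\partial_-W)=0$.

The two gradient lines descending from $q$ therefore end in different components, at local minima or on $\partial_-W$. The higher of the two ends is a local minimum $p$. Let $\gamma$ start on the other line, at an interior point below the level $f(p)$. Let it climb to $q$, descend to $p$, and continue a little past $p$ along the radial geodesic. This embedded arc is smooth at $p$ by construction. By the stable manifold theorem it is smooth at $q$, where its normal plane is the positive eigenspace of $\nabla^2f$.

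Proposition \ref{cancel} applies to $\gamma$ and $e^{\Lambda f}$, for large $\Lambda$. It removes the critical points $p$ and $q$, creates no new ones, and changes nothing near $\partial W$ or near the other critical points. An interior extremum of the new function is one of those critical points, so its interior values still lie strictly between its boundary values. Applying $\Lambda^{-1}\log$, we obtain a function with the same properties as $f$ and two fewer critical points.
\end{proof}

\section{Minimal fibers}\label{secFibers}

The manifold $N$ is irreducible and embeds smoothly in $\R^3$. In particular, every closed connected surface embedded in $N$ is two-sided and separates. We recall the theorem of Meeks, Simon and Yau (see also \cite{HS}).

\begin{theorem}\label{MSY}\cite{MSY}
Let $X$ be a compact $\mathbb{P}^2$-irreducible Riemannian $3$-manifold whose boundary is empty or has $H\ge0$ for the outer normal. Let $F\subset X$ be a closed connected two-sided incompressible surface of positive genus. Then $F$ is isotopic either to a minimal surface, possibly a component of $\partial X$, or to the boundary of a tubular neighborhood of a one-sided minimal surface.
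\end{theorem}

The second alternative cannot occur if $X\subset N$, or if $X$ is closed and $F$ does not separate. We also need two standard compactness statements, which share a proof.

\begin{lemma}\label{compact}
Let $F_i$ be closed connected surfaces embedded in a fixed compact subset of $N$.
\begin{enumerate}
\item Suppose that $F_i$ is a $g_i$-minimal fiber, where $g_i\to g$ smoothly and $g_i=g$ outside a fixed compact set. Then a subsequence converges smoothly, with multiplicity one, to a minimal fiber.
\item Suppose that $\sup_{F_i}|H|\to0$ and that, for some constant $C$, we have $\Area(F_i)\le C$, $|\nabla H|\le C$, and
$$\int_{F_i}|A|^2\varphi^2\le\int_{F_i}|\nabla\varphi|^2+C\varphi^2\quad\text{for all }\varphi\in C^\infty(F_i).$$
Then a subsequence converges to a closed connected embedded minimal surface.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we may assume that $g_i$ has curvature at most $-\frac12$. The Gauss equation and the Gauss--Bonnet theorem then bound the areas.

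Suppose that $\max_{F_i}|A|\to\infty$, and rescale at the maximum points so that $|A|=1$ there. By Schauder estimates a subsequence converges locally in $C^2$ to a complete, two-sided, non-flat minimal surface in $\R^3$. In case (2) it is stable, which is impossible by \cite{FS}.

In case (1), the monotonicity formula and the maximum principle show that the limit is properly embedded, with quadratic area growth. It is also simply connected. Indeed, a simple loop of $F_i$ in a small ball bounds a disc in $F_i$, by incompressibility. This disc stays in the ball, because it lifts to the universal cover of $(N,g_i)$, where the squared distance to a point is convex. By \cite{SS}, a minimal surface with these properties is a plane, a contradiction.

So in both cases curvature and area are bounded, and a subsequence converges with finite multiplicity to a closed connected minimal surface. The limit is embedded, by the maximum principle. It is two-sided, so the sheets of $F_i$ over it are ordered by height. As $F_i$ is connected, there is only one sheet. In case (1) the limit is therefore a fiber, and the convergence is smooth by elliptic regularity.
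\end{proof}

The collars in the next lemma come from a well-known construction (see \cite{ACG}). We record a compatibility property which will make our foliations smooth across minimal leaves, even if there are infinitely many of them.

\begin{lemma}\label{collars}
Every minimal fiber has a collar. Fix one for each minimal fiber, with leaves of constant mean curvature whenever this is possible. Let $\Gamma_i$ be minimal fibers which converge smoothly to $\Gamma$ and are disjoint from it. Then, for large $i$, the surface $\Gamma_i$ is a leaf of the collar of $\Gamma$, and the collars of $\Gamma_i$ and $\Gamma$ agree near $\Gamma_i$.
\end{lemma}

\begin{proof}
Let $H(w)$ be the mean curvature of the normal graph of $w\in C^{2,\alpha}(\Gamma)$ over a minimal fiber $\Gamma$. Its linearization at $0$ is the Jacobi operator $J=-\Delta-|A|^2+2$. Let $\lambda$ be the first eigenvalue of $J$ and $\varphi>0$ a first eigenfunction. If $\lambda\neq0$, then $H(t\varphi)=t\lambda\varphi+O(t^2)$, and the graphs of $t\varphi$ form a collar.

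If $\lambda=0$, the kernel and cokernel of $J$ are spanned by $\varphi$. Hence the map
$$C^{2,\alpha}\times\R\to C^{0,\alpha}\times\R,\qquad (w,c)\mapsto\Big(H(w)-c,\ \int_\Gamma w\Big)$$
is a diffeomorphism near the origin. Let $(w_t,c_t)$ be the preimage of $(0,t)$. The derivative of $w_t$ at $t=0$ is a positive multiple of $\varphi$, so the graphs of $w_t$ form a collar with leaves of constant mean curvature. Every $C^{2,\alpha}$-small graph of constant mean curvature is one of these leaves. In particular, the fixed collar of $\Gamma$ agrees with this one near $\Gamma$.

Now let $\Gamma_i\to\Gamma$ be as in the statement. By the Harnack inequality, the normalized heights of $\Gamma_i$ over $\Gamma$ subconverge to a positive Jacobi field, so $\lambda=0$. For large $i$, the surface $\Gamma_i$ is then the graph of some $w_t$. Consequently it admits a collar of constant mean curvature, and so its fixed collar is of this kind. The leaves of that collar near $\Gamma_i$ are small graphs over $\Gamma$, so they too are among the graphs of the $w_t$.
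\end{proof}

\section{Monotone isotopies of fibers}\label{secIsotopy}

We recall the existence theorem for $\mu$-bubbles.

\begin{theorem}\label{bubble}\cite[Section 5]{GromovFour}, \cite{Rade}
Let $V$ be a compact oriented Riemannian $3$-manifold whose boundary components are divided into two non-empty sets $\partial_\pm V$. Let $\mu\in C^\infty(V)$ satisfy $\mu>H$ on $\partial_-V$, for the inner normal, and $\mu<H$ on $\partial_+V$, for the outer normal. Then the functional
$$\Area(\partial\Omega\cap\operatorname{int}V)-\int_\Omega\mu$$
has a smooth minimizer among the regions $\Omega$ that contain a neighborhood of $\partial_-V$ and avoid a neighborhood of $\partial_+V$.
\end{theorem}

The closed embedded surface $F=\partial\Omega\cap\operatorname{int}V$ separates $\partial_-V$ from $\partial_+V$. With $\nu$ pointing out of $\Omega$, the first and second variation formulas give
\begin{equation}\label{eqbubble}
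H=\mu,\qquad\int_F\big(|A|^2+\Ric(\nu,\nu)+\partial_\nu\mu\big)\varphi^2\le\int_F|\nabla\varphi|^2.
\end{equation}
If $\mu\ge0$, comparison with regions that exhaust $V$ gives $\Area(F)\le\Area(\partial_+V)$.

\subsection{Proof of Theorem \ref{thmIsotopy}}

\begin{proof}
We start with two consequences of Theorem \ref{MSY}.

\begin{claim*}
The leaves of the collar just above $\Gamma$ have $H>0$, and $\Gamma$ is the only closed connected embedded minimal surface in $W$.
\end{claim*}

Those leaves are not minimal. If one of them had $H<0$, then Theorem \ref{MSY} would give a minimal fiber between it and $\Sigma$.

Let $\Gamma'\neq\Gamma$ be a closed connected embedded minimal surface in $W$. By the maximum principle it lies in the interior. Let $X$ be the closure of the component of $W\setminus\Gamma'$ that contains $\Sigma$. No embedded ball contains $\Gamma'$, since $\mathbb{H}^3$ has no closed minimal surfaces. Hence $X$ is irreducible. By Theorem \ref{MSY}, the surface $\Sigma$ is isotopic in $X$ to a minimal fiber, which must be $\Gamma$. But the boundary components $\Sigma$ and $\Gamma$ cannot be homologous in the connected manifold $X$, which has a third boundary component $\Gamma'$. This proves the claim.

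\smallskip
Write disjoint thin pieces of the two collars, inside $W$, as $\{0\le t\le1\}$ and $\{0\le t'\le1\}$. Here $t$ and $t'$ are submersions defining the leaves, with $\Gamma=\{t=0\}$ and $\Sigma=\{t'=1\}$. The function $t'$ is mean-convex, and so is $t$ where $t>0$.

Let $\PP$ be the set of smooth functions $u:W\to[0,\infty)$ that vanish near $\Gamma$, are positive on $\Sigma$, and are $2$-convex on $\{u>0\}$. For large $\Lambda$, it contains $m_{1/2}(0,e^{\Lambda t'}-2)$, extended by zero. Since $\nabla^2u\ge0$ at the zeros of any $u\in\PP$, the set $\PP$ is closed under sums and positive multiples. Define
$$Z=\{x\in W: u(x)=0\text{ for all }u\in\PP\}.$$
This compact set contains $\Gamma$ and avoids $\Sigma$. On any compact subset of $W\setminus Z$, finite sums give members of $\PP$ that are as large as we like.

\begin{claim*}
If $\psi$ is mean-convex near a point $z\in Z$, then $\psi|_Z$ does not have a local maximum at $z$.
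\end{claim*}

Suppose it does. By \ref{properties} we may assume that $\psi$ is $2$-convex. Then $z\notin\Gamma$, since a $2$-convex function is strictly subharmonic on a minimal surface. Take a small closed ball $B\subset\operatorname{int}W$ centered at $z$. After subtracting a small multiple of $\dist(z,\cdot)^2$ and adding a constant, we have $\psi(z)>0$ and $\psi<0$ on $Z\cap\partial B$. The compact set $\partial B\cap\{\psi\ge0\}$ avoids $Z$, so some $u\in\PP$ satisfies $u>\psi$ on $\partial B$. Replace $u$ inside $B$ by $m_\tau(u,\psi)$, with $\tau$ small. By \eqref{eqmax} the result belongs to $\PP$. It is positive at $z$, a contradiction.

\begin{claim*}
$Z=\Gamma$.
\end{claim*}

Otherwise, fix a path $\omega$ in $W\setminus\Gamma$ from a point of $Z$ to $\Sigma$. We will find a closed minimal surface in $W$ that meets $\omega$, contradicting the first claim.

Let $d=\dist(Z,\cdot)$ and $0<12\e<\dist(Z,\Sigma)$. Smoothing $d$, we obtain $\rho\in C^\infty(W)$ with $|\rho-d|<\e$ and $|\nabla\rho|\le2$, and with $\e$ as a regular value. Let $V$ be the component of $\{\rho\ge\e\}$ containing $\Sigma$. It is disjoint from $Z$. Put $\partial_+V=\Sigma$ and $\partial_-V=\partial V\setminus\Sigma$. Choose a smooth non-increasing function $\phi\geq 0$ such that
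\begin{gather*}
\phi(\e)>\max_{\partial_-V}|H|,\qquad \phi(\xi)=10\e-\xi\ \text{ on }[2\e,4\e],\\
|\phi'|\le1\ \text{ on }[2\e,\infty),\qquad \phi=0\ \text{ on }[11\e,\infty).
\end{gather*}
Theorem \ref{bubble}, with $\mu=\phi\circ\rho$, gives a surface $F_\e$ that separates $Z$ from $\Sigma$ and has area at most $\Area(\Sigma)$.

We show that $l=\dist(Z,F_\e)$ is at least $3\e$. Suppose not, and take a shortest geodesic from $z\in Z$ to $x\in F_\e$. It stays in $W$ and arrives with velocity $\nu$. Since $\rho(x)<4\e$, we have $H(x)\ge6\e>2l$. Let $D$ be the graph of $\kappa\dist(x,\cdot)^2$, in the direction $\nu$, over a small disc of $F_\e$ around $x$. For small $\kappa>0$ we still have $H_D(x)>2l$, and $\dist(Z,D)=l$. The index form of the geodesic relative to $F_\e$ is non-negative, so relative to $D$ it is positive. Thus $D$ has no focal point on the closed geodesic segment.

The normal exponential map of $D$ therefore defines a smooth signed distance function $\psi$ near this segment, with $\psi(z)=-l$ and $\psi\le-l$ on $Z$ near $z$. Along the segment, the mean curvature of the level sets of $\psi$ satisfies the Riccati equation $H'=2-|A|^2\le2$. At $z$ it is thus at least $H_D(x)-2l>0$. So $\psi$ is mean-convex near $z$, contradicting the second claim.

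Hence $l\ge3\e$, and $\rho>2\e$ on $F_\e$. It follows that $0\le\mu\le8\e$ and $|\nabla\mu|\le2$ along $F_\e$. Choose a component of $F_\e$ that meets $\omega$. By \eqref{eqbubble}, Lemma \ref{compact}(2) applies to these components as $\e\to0$. Their limit is a closed embedded minimal surface in $W$ that meets $\omega$. This proves the claim.

\smallskip
We can now choose $u\in\PP$ with $u>1$ on $W\setminus\{t<1\}$, and a constant $K>\max u$. On $W\setminus\Gamma$, let $f$ be $u\vee t$ in the lower collar, $u\vee Kt'$ in the upper collar, and $u$ elsewhere. The function $u$ is used only where it is positive, so $f$ is smooth and mean-convex. Moreover, $f=t$ near $\Gamma$, $f=Kt'$ near $\Sigma$, and $0<f<K$ in the interior of $W$. For small $a>0$, the set $\{f\ge a\}$ is the slab between $\{t=a\}$ and $\Sigma$. Apply Theorem \ref{thmProduct} to this slab. The level sets of the resulting function, together with the level sets of $t$ in $\{t\le a\}$, form the required foliation.
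\end{proof}

\section{Foliations of hyperbolic $3$-manifolds}\label{secFoliation}

We first recall the min-max theorem that we need. A \textit{sweepout} of $W=S\times[0,1]$ is a family $\Psi_s(S\times\{s\})$, $0\le s\le1$, where $\Psi_s$ is a smooth family of diffeomorphisms of $W$ isotopic to the identity relative to $\partial W$. The \textit{width} $L$ is the infimum, over all sweepouts, of the largest area of a slice.

\begin{theorem}[Simon--Smith, Ketover]\label{minmax}
Give $W$ a metric for which $\partial W$ has $H>0$ for the outer normal. Suppose that $L$ exceeds the area of each component of $\partial W$. Then there are disjoint closed connected embedded minimal surfaces $F_j\subset\operatorname{int}W$ and integers $n_j\ge1$ with $\sum n_j\Area(F_j)=L$. Moreover, the union of $n_j$ parallel copies of each $F_j$ is obtained, up to isotopy, from a slice of a sweepout by finitely many neck-pinch surgeries and the removal of some components.
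\end{theorem}

Existence and regularity are proved in \cite{CD,DP}, and the last assertion is \cite[Theorem 1.2 and Remark 1.3]{Ket}. The mean-convex boundary is treated in \cite[Theorem 2.1]{MN}, by pushing the slices of large area away from $\partial W$. That argument is local to each boundary component; see \cite[Section 6]{KLS} for sweepouts that, like ours, run from one component to another.

The next proposition plays the role of the index one construction in \cite{GLV}.

\begin{proposition}\label{pass}
Let $W=[\Gamma_0,\Gamma_1]$ be a slab with minimal boundary. Suppose that the collar leaves just above $\Gamma_0$ have $H>0$, and that those just below $\Gamma_1$ have $H<0$. Then the interior of $W$ contains a minimal fiber.
\end{proposition}

\begin{proof}
Reversing the $\R$ factor if necessary, assume that $\Area(\Gamma_0)\ge\Area(\Gamma_1)$. We first show by a calibration argument that $L>\Area(\Gamma_0)$.

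Write a thin piece of the collar above $\Gamma_0$ as $\{0\le t\le2\}$, with unit normal field $\nu$, and let $W'=W\setminus\{t<1\}$. Put $Y=\chi(t)\nu$, extended by zero. Here $\chi$ is non-increasing, equals $1$ on $[0,\frac12]$, vanishes near $2$, and has $\kappa=1-\chi(1)>0$. We take $\chi$ so $C^1$-close to $1$ on $[0,1]$ that $\dv Y=\chi H+\chi'|\nabla t|$ is positive for $0<t\le1$. For a fiber $F\subset\operatorname{int}W$ and $\Omega=[\Gamma_0,F]$, the divergence theorem gives
$$\Area(F)-\Area(\Gamma_0)\ \ge\ \kappa\Area(F\cap W')+\int_\Omega\dv Y.$$
Suppose that $\Vol(\Omega)=v_0$, where $v_0>0$ is small and fixed. The relative isoperimetric inequality in $W'$ gives
$$\kappa\Area(F\cap W')\ \ge\ c\Vol(\Omega\cap W')^{2/3}\ \ge\ (1+\sup|\dv Y|)\Vol(\Omega\cap W').$$
Hence $\Area(F)-\Area(\Gamma_0)\ge\int_\Omega\theta$, where $\theta=1$ on $W'$ and $\theta=\dv Y$ elsewhere. Since $\theta>0$ almost everywhere, its integrals over sets of volume $v_0$ have a positive lower bound. Every sweepout has a slice enclosing volume $v_0$, so $L>\Area(\Gamma_0)$.

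Now let $g_i=e^{2w/i}g$, where $w\in C_c^\infty(N)$ has positive outer normal derivative on $\partial W$. In the metric $g_i$, the boundary of $W$ has $H>0$ for the outer normal. The widths $L_i$ converge to $L$, so Theorem \ref{minmax} applies for large $i$.

A fiber is incompressible and $W$ is irreducible, so neck-pinch surgeries turn a fiber into one fiber and some spheres. The metric $g_i$ has negative curvature, and so it admits no minimal spheres. The min-max surface is therefore a single fiber of multiplicity one, with area $L_i$. By Lemma \ref{compact}(1) these fibers subconverge to a $g$-minimal fiber in $W$ of area $L$. This is neither $\Gamma_0$ nor $\Gamma_1$, so by the maximum principle it lies in the interior.
\end{proof}

Fix collars as in Lemma \ref{collars}. We say that a slab with minimal boundary is \textit{fillable} if it has a good foliation that agrees with the fixed collars near its boundary. We regard $[\Gamma,\Gamma]$ as fillable. If two fillable slabs meet along a boundary component, their union is fillable, since near that component both foliations belong to the same collar.

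\begin{proposition}\label{fill}
Every slab with minimal boundary is fillable.
\end{proposition}

\begin{proof}
\underline{Case 1:} The interior of $[\Gamma_0,\Gamma_1]$ contains no minimal fiber. Then $H$ has a fixed sign on the collar leaves just above $\Gamma_0$, and also on those just below $\Gamma_1$. By Proposition \ref{pass}, either the latter have $H>0$ or the former have $H<0$. Reversing the $\R$ factor exchanges these possibilities, so assume the first. Take a leaf $\Sigma$ just below $\Gamma_1$. The collar of $\Gamma_1$ foliates $[\Sigma,\Gamma_1]$, and it is also a collar of $\Sigma$. Theorem \ref{thmIsotopy} extends it over $[\Gamma_0,\Sigma]$.

\underline{Case 2:} The general case. Suppose that a slab $W_1$ with minimal boundary is not fillable. Choose inductively unfillable slabs $W_{i+1}\subset W_i$ with minimal boundary, so that $\Vol(W_{i+1})$ is within $1/i$ of the infimum over all such slabs in $W_i$. Write $W_i=[\Gamma_i^-,\Gamma_i^+]$.

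By Lemma \ref{compact}(1), along a subsequence the surfaces $\Gamma_i^\pm$ converge smoothly to minimal fibers $\Gamma^\pm$. The fibers $\Gamma_i^-,\Gamma^-,\Gamma^+,\Gamma_i^+$ are weakly ordered, so any two of them are equal or disjoint. By Lemma \ref{collars}, the collars of $\Gamma^-$ and $\Gamma^+$ fill $[\Gamma_i^-,\Gamma^-]$ and $[\Gamma^+,\Gamma_i^+]$ for large $i$. Hence $W_\infty=[\Gamma^-,\Gamma^+]$ is not fillable.

By Case 1, some minimal fiber cuts $W_\infty$ into two slabs. One of them, say $W'$, is not fillable. Then for every $i$ we have
$$\Vol(W')<\Vol(W_\infty)\le\Vol(W_{i+1})\le\Vol(W')+1/i,$$
which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thmFoliation}}

\begin{proof}
Suppose first that $M$ fibers over $\mathrm{S}^1$, and let $N$ be the corresponding infinite cyclic cover. The fiber does not separate $M$, so by Theorem \ref{MSY} it is isotopic to a minimal surface. Two consecutive lifts of this surface bound a slab, which is a fundamental domain. The deck group acts freely on the set of minimal fibers of $N$, so we can fix the collars equivariantly. The foliation given by Proposition \ref{fill} then descends to a smooth foliation of $M$ with the required properties.

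Now let $M=N$ be quasi-Fuchsian. The convex core has a neighborhood $[\Sigma^-,\Sigma^+]$ which is a slab with smooth strictly convex boundary (see, for example, \cite{Lab}). The surfaces equidistant from $\Sigma^\pm$ are strictly convex and foliate the two ends, together with neighborhoods of $\Sigma^\pm$. We use them as the collars of $\Sigma^\pm$.

By Theorem \ref{MSY}, there is a minimal fiber $\Gamma\subset[\Sigma^-,\Sigma^+]$. By the maximum principle, no minimal fiber in this slab touches its boundary. Lemma \ref{compact}(1) gives a minimal fiber $\Gamma^+\subset[\Gamma,\Sigma^+]$ for which $\Vol[\Gamma^+,\Sigma^+]$ is least. It is then the only minimal fiber in $[\Gamma^+,\Sigma^+]$, so Theorem \ref{thmIsotopy} foliates this slab. Reversing the $\R$ factor, we obtain in the same way a minimal fiber $\Gamma^-\subset[\Sigma^-,\Gamma]$ and a foliation of $[\Sigma^-,\Gamma^-]$. Finally, Proposition \ref{fill} foliates $[\Gamma^-,\Gamma^+]$. Adjacent pieces agree with one collar near their common leaf, so together they form a smooth good foliation of $M$.
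\end{proof}

\end{document}
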